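\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the remaining del Pezzo surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside characteristic two, a del Pezzo surface of degree two with a rational point is known to be unirational, unless the point lies over a hyperflex of the branch quartic or over a fixed point of one of its involutions. We prove that the surfaces $x^2+y^3+z^4=c$, whose evident point has both properties, are unirational. In particular, every rational number is the sum of a square, a cube and a fourth power. We also show that in characteristic zero every del Pezzo surface of degree two with a rational point is doubly covered, over its ground field, by a K3 surface with an automorphism of positive entropy. The general unirationality question remains open.
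\end{abstract}

\maketitle

\section{Introduction}

A variety $X$ over a field $k$ is \emph{unirational} if some projective space dominates it over $k$. If $X$ is smooth and projective, this forces $X(k)\neq\emptyset$, and it is an old question whether the converse holds for del Pezzo surfaces. In degree at least three the answer is yes, by theorems of Segre, Manin and Koll\'ar \cite{M,Ko}.

Assume that the characteristic is not two. A del Pezzo surface of degree two is then a double plane $w^2=F(x_0,x_1,x_2)$, branched along a smooth quartic. Manin showed that a sufficiently general rational point implies unirationality. Salgado, Testa and V\'arilly-Alvarado \cite{STVA} made the condition precise and proved that one rational curve suffices. They also settled finite fields, apart from three surfaces later treated by Festi and van Luijk \cite{FvL}. Gao \cite{Gao} has since shown that any point off the ramification curve suffices. Shramov \cite{Sh} has handled the points on that curve, with two exceptions: hyperflexes, and points fixed by a geometric involution of the quartic.

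We have not been able to remove either exception in general. This paper proves two partial results. The first concerns a family in which both exceptions occur at the same point.

\begin{theorem}\label{thm:diag}
Let $k$ be a field of characteristic different from $2$ and $3$, and let $c\in k^*$. The del Pezzo surface $X_c$ of degree two with affine equation
\[
x^2+y^3+z^4=c
\]
is unirational over $k$.
\end{theorem}

\begin{remark}
The branch quartic of $X_c$ is $cs^4-y^3s-z^4=0$. Its point $s=z=0$ is a hyperflex and is fixed by $z\mapsto -z$, so the criteria above do not apply to it. Nor can one contract curves or use a conic bundle, since over $\bQ(c)$, with $c$ an indeterminate, the Picard rank is one. Indeed, the monodromy around $c=0$ acts on the second cohomology of the affine surface with eigenvalues $-\zeta_3^a\zeta_4^b\neq1$, where $1\le a\le2$ and $1\le b\le3$. The two curves at infinity are conjugate over $\bQ(i)$.
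\end{remark}

\begin{cor}\label{cor:sum}
Every rational number is equal to $x^2+y^3+z^4$ for some $x,y,z\in\bQ$.
\end{cor}

The proof of Theorem~\ref{thm:diag} uses a curve in the ambient space that has all but one of its intersections with the surface at infinity. This method is classical. The closest instances we know are those of Ulas \cite{U} and of Salgado and van Luijk \cite{SvL}, whose curves have one branch at infinity. Ours has two.

The second result applies to every surface with a point, exceptional or not.

\begin{theorem}\label{thm:K3}
Let $X$ be a del Pezzo surface of degree two over a field $k$ of characteristic zero, with $X(k)\neq\emptyset$. There exist a smooth quartic surface $Y\subset\bP^3$, a finite morphism $Y\to X$ of degree two, and an automorphism $g$ of $Y$ of dynamical degree $9+4\sqrt5$, all defined over $k$.
\end{theorem}

The surface $Y$ is determinantal, and $g$ is the automorphism that Cayley attached to such a quartic. Oguiso \cite{O} rediscovered it, and Festi, Garbagnati, van Geemen and van Luijk \cite{FGGL} identified the two constructions. What we add is that such a quartic can be placed over a given $X$ without extending the ground field. Remark~\ref{rem:gap} explains what is still needed to deduce unirationality.

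Section~\ref{sec:geo} studies bianticanonical curves and shows that points of degree four are dense. Section~\ref{sec:K3} turns a general point of degree four into a K3 cover, which proves Theorem~\ref{thm:K3}. Section~\ref{sec:uni}, which is independent of the other two, proves Theorem~\ref{thm:diag}.

\section{Geometry of del Pezzo surfaces of degree two}\label{sec:geo}

In this section and the next, $k$ has characteristic zero and $X$ is the surface $w^2=F(x)$, where $x=(x_0,x_1,x_2)$. We write $H=-K_X$, and $S_n$ for the space of forms of degree $n$ in $x$. We fix a point $p\in X(k)$.

\subsection{Bianticanonical curves}
The divisor $2H$ is very ample, and its space of sections is $S_2\oplus kw$. A member $w=q(x)$ of $|2H|$ is isomorphic to the plane quartic $q^2=F$. A smooth member $C$ has genus three and satisfies $K_C=H|_C$. Let $\Lambda\simeq\bP^5$ be the system of members through $p$.

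\begin{lemma}\label{lem:order}
On the generic member $C_0$ of $\Lambda$, the class $\xi=4p-K_{C_0}$ has infinite order.
\end{lemma}

\begin{proof}
We first bound the dimension of the set of geometrically non-integral members of $\Lambda$. A component of $H$-degree one is an exceptional curve $E$, and $\dim|2H-E|=3$. Otherwise the member is a sum of two integral curves of degree two. By the Hodge index theorem and adjunction, either both move in pencils of self-intersection zero, or both belong to $|H|$. The members of $\Lambda$ of these two kinds form families of dimension at most two and three. The members singular at $p$ also form a family of dimension three.

Let $X'$ be the blow-up of $X$ at $p$, with exceptional curve $E_p$. The universal curve $\mathcal C\subset X'\times\Lambda$ is a projective bundle over $X'$, so $\Pic\mathcal C=\Pic X'\oplus\Pic\Lambda$. By the first paragraph, the fibers of $\mathcal C\to\Lambda$ are geometrically integral outside codimension two. Every vertical divisor is therefore pulled back from $\Lambda$, and $\Pic X'$ injects into $\Pic C_0$. The class $\xi$ is the image of $4E_p-H$.
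\end{proof}

\subsection{Points of degree four}
The Hilbert scheme $X^{[4]}$ of subschemes of length four is smooth and geometrically irreducible of dimension eight \cite{Fo}.

\begin{proposition}\label{prop:dense}
The set $X^{[4]}(k)$ is Zariski dense in $X^{[4]}$.
\end{proposition}

\begin{proof}
Let $\eta$ be a non-zero class of degree zero on $C_0$. By Riemann--Roch, $|K_{C_0}+\eta|$ is a pencil, and $p$ is a base point of it exactly when $\eta$ lies on the curve $p-C_0$ in the Jacobian. The closure of $\mathbb Z\xi$ contains an abelian variety of positive dimension, so it does not lie in a finite union of curves of genus three. Hence we can choose $n$ such that neither $n\xi$ nor $-n\xi$ lies on $p-C_0$.

Let $T$ be the variety of triples $(C_0,Z,C)$, where $C_0$ now ranges over a small open subset of $\Lambda$, the divisor $Z$ belongs to $|K_{C_0}+n\xi|$, and $C$ is a smooth member of $|2H|$ containing $Z$. Since $H^1(X,\mathcal O_X)=0$, the members containing $Z$ form a plane, and they cut the complete residual pencil $|K_{C_0}-n\xi|$ on $C_0$. Thus $T$ is open in a tower of projective bundles over $\Lambda$, and it is rational over $k$.

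The closure of the image of $(C_0,Z,C)\mapsto C$ is irreducible. It contains the hyperplane $\Lambda$, as we see by taking $C=C_0$. By the choice of $n$, it also contains a curve that misses $p$. Hence $T$ dominates $|2H|$.

Since $H^1(X_{\kbar},\bQ_\ell)=0$, the first cohomology of a hyperplane section consists of vanishing classes. The monodromy of a Lefschetz pencil on it is open in the symplectic group \cite[Th\'eor\`eme 4.4.1]{D}. So, at the generic point of $T$, the Jacobian of $C$ is geometrically simple. The class $Z-K_C$ has infinite order there, because it specializes to $n\xi$ when $C=C_0$. Its multiples are therefore dense in the Jacobian.

It follows that the pencils $|K_C+m(Z-K_C)|$, for $m\neq0$, are together dense in the fourth symmetric power of $C$. Each of them spreads out to a $k$-rational variety. Thus $k$-points are dense in the relative fourth symmetric power over $T$. This variety dominates $X^{[4]}$, since four general points lie on a smooth member of $|2H|$.
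\end{proof}

\section{K3 covers}\label{sec:K3}

\subsection{Symplectic nets}
Put $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, of size four, and $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\mathfrak s$ be the symplectic Lie algebra of matrices $\Phi$ such that $J\Phi$ is symmetric. Let $\mathfrak p$ be the space of traceless matrices $A$ such that $JA$ is skew. Its elements are
\begin{equation}\label{eq:A}
A=\begin{pmatrix}R^{T}&-q_2\varepsilon\\ q_1\varepsilon&R\end{pmatrix},
\qquad R=\begin{pmatrix}q_0&q_3\\ q_4&-q_0\end{pmatrix}.
\end{equation}
They satisfy $A^2=Q(A)I$, where $Q(A)=q_0^2+q_1q_2+q_3q_4$.

For $\Phi\in\mathfrak s$, write $\Phi^2=qI+A(\Phi)$ with $q$ a scalar and $A(\Phi)\in\mathfrak p$. The commutator action identifies $\mathfrak s$ with $\mathfrak{so}(\mathfrak p,Q)$, and hence with the space of skew forms on $\mathfrak p$. Under this identification $A(\Phi)$ is the vector of $4\times4$ Pfaffians of $\Phi$, up to a fixed non-zero factor. Moreover,
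\begin{equation}\label{eq:char}
\det(\nu I-\Phi)=(\nu^2-q)^2-Q(A(\Phi)).
\end{equation}
By equivariance, it is enough to check both claims for $\Phi=\operatorname{diag}(a,b,-a,-b)$. In that case $q=(a^2+b^2)/2$ and $q_0=(a^2-b^2)/2$, and the eigenvalues of $\Phi$ on $\mathfrak p$ are $0$, $\pm(a+b)$ and $\pm(a-b)$.

\begin{definition}
A \emph{net} is an element of $\mathfrak s\otimes S_1$. A \emph{frame} is an element $A\in\mathfrak p\otimes S_2$ whose coordinates $q_0,\dots,q_4$ span the kernel of a functional $\gamma$ on $S_2$ that is non-degenerate as a bilinear form on $S_1$.
\end{definition}

Frames form an open subset of $\mathfrak p\otimes S_2$. Over $\kbar$ they form a single orbit of $\GL(\mathfrak p)\times\GL_3$.

\begin{example}\label{ex:cone}
In coordinates $(t,u,v)$ on the plane, consider the net
\[
\Phi=\begin{pmatrix}t&t&v&u\\ 0&t&u&2u\\ v&0&-t&0\\ 0&u+v&-t&-t\end{pmatrix}.
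\]
Squaring gives $q=t^2+u^2+uv+\frac12v^2$ and
\[
q_0=\tfrac12v^2-u^2-uv,\quad q_1=tv,\quad q_2=-2tu,\quad q_3=uv,\quad q_4=2t^2+u^2+uv.
\]
This is a frame, with $\gamma=\operatorname{diag}(-1,2,4)$. The quartic $f=Q(A(\Phi))$ does not involve $t$:
\[
4f=4u^4+12u^3v+4u^2v^2-4uv^3+v^4.
\]
Its roots are distinct, as one sees modulo $3$. The binary form $(q^2-f)|_{t=0}=uv(u+v)(2v-u)$ also has distinct roots. A singular point of the curve $\det\Phi=q^2-f=0$ would satisfy $tq=0$, and would give a multiple root of one of these two forms. So this curve is smooth.
\end{example}

The next lemma is a special case of the Pfaffian structure theorem of Buchsbaum and Eisenbud \cite{BE}. We include a direct proof.

\begin{lemma}\label{lem:net}
The nets that commute with a frame $A$ form a vector space of dimension one. A non-zero net $\Phi$ in this space satisfies $\Phi^2=qI+\lambda A$, with $q\in S_2$ and $\lambda$ a non-zero constant.
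\end{lemma}

\begin{proof}
We may work over $\kbar$. Pfaffians are equivariant under $\GL(\mathfrak p)$ up to a determinant, and frames form one orbit. So Example~\ref{ex:cone} shows that $A=A(\Phi)$ for some net $\Phi$, and this net commutes with $A$.

Now let $\Phi$ be any net commuting with $A$. Then $A(x)$ lies in the kernel of the skew form $\Phi(x)$, so $A(\Phi)=\lambda A$ for a rational function $\lambda$ of degree zero. The coordinates of $A$ have no common factor, so $\lambda$ is a constant. It depends quadratically on $\Phi$, and thus it suffices to show that $\lambda\ne0$ whenever $\Phi\ne0$.

Suppose that $\lambda=0$ and $\Phi\neq0$. The $\Phi(x)$ then form a linear space of decomposable two-forms, which leaves two possibilities.

In the first, $\Phi(x)=\alpha\wedge\beta(x)$ for a fixed $\alpha$. Contracting with $A(x)$ gives $\alpha(A(x))=0$, although the $q_i$ are linearly independent.

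In the second, all the $\Phi(x)$ involve only three linear coordinates on $\mathfrak p$. The corresponding three independent quadrics form a vector whose cross product with a non-zero vector of linear forms vanishes. They therefore span $\ell S_1$ for some linear form $\ell$. This contradicts the non-degeneracy of $\gamma$.
\end{proof}

We call a frame \emph{smooth} if the plane quartic $\det\Phi=0$ is smooth, where $\Phi$ is the net of Lemma~\ref{lem:net}. The line spanned by $\Phi$ varies algebraically with $A$, so this is an open condition.

\begin{lemma}\label{lem:smooth}
Every smooth quartic form $F$ is equal to $Q(A)$ for a smooth frame $A$ over $\kbar$.
\end{lemma}

\begin{proof}
At a frame, the differential of $A\mapsto Q(A)$ has image $(\ker\gamma)S_2$. In suitable coordinates $\ker\gamma$ is spanned by the forms $x_ix_j$ and $x_i^2-x_j^2$ with $i\neq j$. These generate all forms of degree at least three, so the differential is surjective. The set $\mathcal O\subset S_4$ of quartics that come from smooth frames is therefore open. It is also stable under $\GL_3$.

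By Example~\ref{ex:cone}, the set $\mathcal O$ contains a binary quartic with distinct roots. Hence it contains all such binary quartics, apart from those with finitely many $j$-invariants. The $j$-invariant of the line sections of $F=0$ is not constant, since it has a pole at a simple tangent line. We can thus choose coordinates in which $F(0,u,v)\in\mathcal O$. Then $F(\delta t,u,v)\in\mathcal O$ for general $\delta$, and so $F\in\mathcal O$.
\end{proof}

\subsection{Frames over the ground field}
Let $\mathcal Z$ be the variety of those $A\in\mathfrak p\otimes S_2$ for which $Q(A)=F$ and $q_1,q_3$ are coprime. Each such $A$ determines a subscheme of length four,
\[
Z_A=\{w=q_0,\ q_1=q_3=0\}\subset X.
\]
By \eqref{eq:A}, the first row of the skew matrix $\Omega=J(wI-A)$ is $(0,-q_1,w-q_0,-q_3)$. This row cuts out $Z_A$.

\begin{proposition}\label{prop:frame}
There is a smooth frame $A\in\mathcal Z(k)$ such that no geometric member of $|2H|$ contains both $Z_A$ and an exceptional curve.
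\end{proposition}

\begin{proof}
Let $U\subset X^{[4]}$ be the open set of subschemes that map isomorphically onto a complete intersection of two conics in the plane. To lift $Z\in U$ to $\mathcal Z$, we make three choices in turn:
\begin{enumerate}
\item a basis $q_1,q_3$ of the conics through $Z$;
\item a conic $q_0$ that agrees with $w$ on $Z$;
\item an expression $F-q_0^2=q_1q_2+q_3q_4$.
\end{enumerate}
These choices form torsors under $\GL_2$, $\mathbb G_a^2$ and $\mathbb G_a$. Hence $\mathcal Z$ is geometrically irreducible, and $\mathcal Z(k)$ is dense by Proposition~\ref{prop:dense}. It remains to see that each of the two conditions holds on a non-empty open subset of $\mathcal Z$.

The members of $|2H|$ that contain an exceptional curve form finitely many systems of dimension three. The reduced subschemes of length four that lie on them depend on at most seven parameters. So the condition on $Z_A$ holds generically.

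Next take a smooth frame $A$ over $\kbar$ with $Q(A)=F$, as in Lemma~\ref{lem:smooth}. The Pfaffian of $\Omega$ is $F-w^2$, and the $q_i$ have no common zero, so $\Omega$ has rank two at every point of $X$. The set $\{(P,e):\Omega(P)e=0\}\subset X\times\bP^3$ thus has dimension three, and its fiber over a general $e$ is finite. After a symplectic change of basis we may assume that $e=(1,0,0,0)$. The fiber is then isomorphic to $\{q_1=q_3=0\}$, so $q_1$ and $q_3$ are coprime. Hence $\mathcal Z$ contains a smooth frame.
\end{proof}

\subsection{The automorphism}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
Take $A$ as in Proposition~\ref{prop:frame}, and a net $\Phi$ over $k$ with $\Phi^2=qI+\lambda A$ and $\lambda\in k^*$. Define $Y\subset\bP^3$ by $\det(\nu I-\Phi(x))=0$. By \eqref{eq:char}, this equation reads
\[
(\nu^2-q)^2=\lambda^2F.
\]
So $Y$ is the double cover $\pi\colon Y\to X$ given by $\nu^2=q+\lambda w$. Its branch curve is isomorphic to the smooth quartic $\det\Phi=0$, and hence $Y$ is smooth.

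For $y=(x,\nu)$, consider the trilinear form
\[
\tau(y,e,f)=f^{T}J(\nu I-\Phi(x))e.
\]
We claim that fixing any one argument at a non-zero vector over $\kbar$ leaves a bilinear form of rank at least three.

For the argument $y$, this follows from the smoothness of $Y$. Suppose that it fails for some $e$. Then $\Phi(x)e=\nu e$ along a line in $Y$. Since $\pi^*H$ is the hyperplane class, the image of this line is an exceptional curve $E\subset X$. Along $E$ we have $Ae=we$, that is, $\Omega e=0$. The first entry of $\Omega e$ is
\[
-e_2q_1+e_3(w-q_0)-e_4q_3,
\]
a section of $2H$ that vanishes on $Z_A$ and on $E$. By the choice of $A$ this section is zero, so $e$ is a multiple of $(1,0,0,0)$. But then $E\subset Z_A$, which is absurd. The claim for $f$ follows from the symmetry $\tau((x,\nu),e,f)=\tau((x,-\nu),f,e)$.

The rest is Cayley's construction; compare \cite{FGGL}. Let $Y_1=Y$, $Y_2$ and $Y_3$ be the determinantal schemes in the three copies of $\bP^3$, with indices taken modulo three. Let $Y_{ij}\subset\bP^3\times\bP^3$ be the scheme of pairs on which $\tau$ vanishes identically in the remaining argument. By the claim, both projections $Y_{ij}\to Y_i$ and $Y_{ij}\to Y_j$ are isomorphisms. We obtain isomorphisms $\varphi_i\colon Y_i\to Y_{i+1}$ over $k$, and we set $g=\varphi_3\varphi_2\varphi_1$.

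Let $h_i$ be the hyperplane class of $Y_i$. On $Y_i$, the adjugate of the defining matrix has cubic entries and has rank one everywhere. It is the product of a left and a right kernel vector, and therefore
\[
\varphi_i^*h_{i+1}+(\varphi_{i-1}^{-1})^*h_{i-1}=3h_i.
\]
Let $D_n\in\Pic Y$ be the pull-back of the hyperplane class under $\varphi_n\cdots\varphi_1$, with $D_0=h_1$. Then $D_{n+1}=3D_n-D_{n-1}$. We have $D_0^2=4$. Since $Y_{12}$ is a complete intersection of four divisors of type $(1,1)$, we also have $D_0\cdot D_1=\binom42=6$. Hence
\[
D_0\cdot D_n=2(\alpha^n+\alpha^{-n}),\qquad \alpha=\tfrac12(3+\sqrt5).
\]
As $(g^m)^*D_0=D_{3m}$, the dynamical degree of $g$ is $\alpha^3=9+4\sqrt5$.
\end{proof}

\begin{remark}\label{rem:gap}
If $Y$ has a rational point that is not periodic under $g$, then $X(k)$ is infinite. In that case $X$ is unirational by \cite{Gao,Sh}, since only finitely many points are exceptional. The point $p$ lifts to $Y$ exactly when $(q+\lambda w)(p)$ is a square in $k$. We do not know whether $A$ can always be chosen so that $p$ has a non-periodic rational lift.
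\end{remark}

\section{Unirationality}\label{sec:uni}

We use the following criterion.

\begin{theorem}[{\cite[Theorem 3.2]{STVA}}]\label{thm:curve}
Let $X$ be a del Pezzo surface of degree two over a field $k$ of characteristic different from two. If there is a non-constant morphism $\bP^1\to X$ over $k$, then $X$ is unirational.
\end{theorem}

\begin{lemma}\label{lem:identity}
The polynomials
\begin{align*}
P&=a^6+30a^5+181a^4+44a^3-1105a^2-3042a-2197,\\
M&=a^4+20a^3+42a^2+156a+169,\\
N&=a^2+10a+13
\end{align*}
satisfy
\begin{equation}\label{eq:identity}
\Bigl(\frac{P}{8a^3}\Bigr)^2+\Bigl(-\frac{M}{4a^2}\Bigr)^3+\Bigl(\frac Na\Bigr)^4=-16(52a+59).
\end{equation}
\end{lemma}

\begin{proof}
After clearing denominators, the assertion is $M^3-P^2-64a^2N^4=53248a^7+60416a^6$. The coefficients of the three terms on the left are as follows.
\[
\begin{array}{c|rrr}
 & M^3 & P^2 & 64a^2N^4\\ \hline
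a^{12}&1&1&0\\
a^{11}&60&60&0\\
a^{10}&1326&1262&64\\
a^9&13508&10948&2560\\
a^8&74919&33191&41728\\
a^7&352632&-56456&355840\\
a^6&1178724&-584988&1703296\\
a^5&3295656&-1330264&4625920\\
a^4&7210047&158015&7052032\\
a^3&12153804&6529484&5624320\\
a^2&15937038&14109134&1827904\\
a&13366548&13366548&0\\
1&4826809&4826809&0
\end{array}
\]
Subtracting the last two columns from the first gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
The surface $X_c$ has the equation $x^2=cs^4-y^3s-z^4$, where $x$ has weight two. The quartic is smooth because $6c\neq0$.

If the characteristic is $13$, then $-1=5^2$, and $X_c$ contains the rational curve $s=0$, $x=5z^2$.

Otherwise, let $u$ be a variable, and define $a\in k[u]$ by $-16(52a+59)=cu^{12}$. Dividing \eqref{eq:identity} by $u^{12}$ shows that
\begin{equation}\label{eq:curve}
(x,y,z)=\Bigl(\frac{P(a)}{8a^3u^6},\ -\frac{M(a)}{4a^2u^4},\ \frac{N(a)}{au^3}\Bigr)
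\end{equation}
is a $k(u)$-point of $X_c$. It is not constant, since $z$ has a pole of order nine at $u=\infty$.

In both cases Theorem~\ref{thm:curve} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
The case $c=0$ is trivial. For $c\in\bQ^*$, evaluate \eqref{eq:curve} at any $u\in\bQ^*$ with $cu^{12}\neq-944$.
\end{proof}

\end{document}
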